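\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Conv}{Conv}

\title{Convex Polygons with a Divisible Number of Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $N$ points in general position in the plane. Bialostocki, Dierker and Voxman conjectured that for all $n\ge3$ and $q\ge2$, and $N$ large enough, $S$ spans a convex $n$-gon whose number of interior points is divisible by $q$. For $n\ge7$ this has been known only when $q$ is small in terms of $n$. We show that for all $n$ and $q$ there is one finite configuration whose presence in $S$ forces such a polygon, wherever the other points lie.

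As a consequence, the conjecture holds for all $n$ and $q$ in every set that contains a large Horton set, and in every set of spread at most $N/\log^{c}N$, where $c=c(n,q)$. It also follows in full from a conjecture of Bukh, Chao and Holzman on sets without large holes. For arbitrary point sets it remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $N$ points in the plane in general position, meaning that no three are collinear. An \emph{$n$-gon} of $S$ is a convex polygon with $n$ vertices, all in $S$. We write $\iota(P)$ for the number of points of $S$ in the interior of a polygon $P$. An $n$-gon with $\iota(P)=0$ is an \emph{$n$-hole}. The \emph{spread} of $S$ is the ratio of its largest distance to its smallest distance.

Erd\H{o}s and Szekeres~\cite{ES35} proved that every large set has an $n$-gon. Every large set also has a $5$-hole~\cite{Harborth} and a $6$-hole~\cite{Gerken,Nicolas}, but Horton~\cite{Horton} constructed arbitrarily large sets without $7$-holes. Valtr~\cite{Valtr} found such sets with spread $O(\sqrt N)$, the smallest possible order. In 1991 the following substitute for large holes was proposed.

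\begin{conjecture}[Bialostocki, Dierker and Voxman~\cite{BDV}]\label{conj:bdv}
For all $n\ge3$ and $q\ge2$, every sufficiently large planar set in general position has an $n$-gon $P$ with $\iota(P)\equiv0\pmod q$.
\end{conjecture}

We call such a polygon an \emph{$(n,q)$-gon}. The conjecture was proved for $n\ge q+2$ in~\cite{BDV}, and Caro~\cite{Caro} reduced the number of points needed. K\'arolyi, Pach and T\'oth~\cite{KPT} extended the range to $n\ge 5q/6+O(1)$; see also the survey~\cite{BK}. Apart from the results on holes, all results known to us require $n$ to be at least a constant fraction of $q$. In particular, they say nothing about heptagons when $q$ is large.

In this paper we remove the relation between $n$ and $q$, at the price of a condition on $S$. We show that an $(n,q)$-gon exists as soon as $S$ contains a \emph{cup-cap tree} of sufficient height. This is a recursive configuration defined in Section~\ref{sec:prelim}. Nothing is assumed about the other points of $S$. Holes behave differently: Conlon and Lim~\cite{CL} showed that every finite set in general position extends to one whose holes have size bounded by an absolute constant.

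Horton sets and sets of small spread contain tall cup-cap trees, so our result covers the constructions of Horton and Valtr. It would cover all large sets if the following conjecture is true.

\begin{conjecture}[Bukh, Chao and Holzman~\cite{BCH}]\label{conj:bch}
For all $m$ and $\ell$, every sufficiently large planar set in general position without an $\ell$-hole has an $m$-point subset with the order type of a Horton set.
\end{conjecture}

We do not prove Conjecture~\ref{conj:bch}, and so we fall short of proving Conjecture~\ref{conj:bdv} for all point sets. Table~\ref{tab:results} lists what is now known.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
parameters & point sets & source\\ \hline
$n\le6$ & all & \cite{Harborth,Gerken,Nicolas}\\
$n\ge5q/6+O(1)$ & all & \cite{KPT}\\
all $n,q$ & containing a tall cup-cap tree & Theorem~\ref{thm:main}\\
all $n,q$ & containing a large Horton set & Corollary~\ref{cor:horton}\\
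all $n,q$ & spread at most $N/\log^{c}N$ & Theorem~\ref{thm:spread}\\
all $n,q$ & all, assuming Conjecture~\ref{conj:bch} & Corollary~\ref{cor:bch}
\end{tabular}
\caption{Cases in which every sufficiently large set has an $(n,q)$-gon.}
\label{tab:results}
\end{table}

The method resembles the counting that Aichholzer, Fabila-Monroy, Hackl, Huemer and Urrutia~\cite{AFHHU} used for empty monochromatic simplices. They triangulate one color class, insert its points to increase the number of simplices, and use that a point of another color lies in at most one of them. Here the tree plays the role of the first color class, and we count the other points modulo $q$. Inserting a point replaces one triangle by three. In a suitable subtree this gives a congruence between two kinds of triangles, and hence a $2u$-gon with $-(u-1)$ interior points modulo $q$. This deficit does not grow with $q$, so we can cancel it using few additional vertices.

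Coloring triangles by their residue, and adding vertices that bring no interior points, are ideas from~\cite{BDV}. Comparing two triangulations of a small configuration was used by Valtr for the three-dimensional version of the problem; see~\cite{BK}. Cup-cap trees are modeled on the construction in~\cite{ES60}, and their Ramsey property is of a standard kind~\cite{Deuber,Milliken}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:trees} we establish properties of cup-cap trees and find such trees in two classes of point sets. Section~\ref{sec:lemmas} proves the Insertion Lemma and the Pocket Lemma, which Section~\ref{sec:main} combines to obtain the results in Table~\ref{tab:results}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ and $q$ are constants and logarithms are to base $2$.

\subsection{Polygons and Order Types}

By general position, no point of $S$ lies in the relative interior of a segment spanned by $S$. This gives the following rule.

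\begin{observation}\label{obs:add}
Let a polygon $P$ be triangulated with vertices in $S$, of which $j$ are interior to $P$. Then $\iota(P)=j+\sum_\sigma\iota(\sigma)$, where $\sigma$ runs over the triangles.
\end{observation}

Two point sets have the same \emph{order type} if some bijection between them preserves the orientation of every triple. Such a bijection preserves convex position, the cyclic order of the vertices of a convex polygon, and the containment of a point in a triangle.

Let $a,b,c$ be points with increasing $x$-coordinates. The triple is a \emph{cup} if $b$ lies below the segment $ac$, and a \emph{cap} if $b$ lies above it. In both cases $ac$ is the \emph{base} of the triangle $abc$. A sequence with increasing $x$-coordinates is a cup (cap) if all of its triples are.

\subsection{Cup-Cap Trees and Horton Sets}

A \emph{cup-cap tree}, or simply a \emph{tree}, of height $0$ is a single point. A tree of height $h\ge1$ is the union of two trees $L$ and $R$ of height $h-1$, its \emph{halves}, such that:
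\begin{itemize}
\item every point of $L$ has smaller $x$-coordinate than every point of $R$;
\item two points of $L$ and one point of $R$ always form a cup;
\item one point of $L$ and two points of $R$ always form a cap.
\end{itemize}
All trees of height $h$ have the same order type. A \emph{subtree} is a subset that is itself a tree. Note that the union of a subtree of $L$ and a subtree of $R$ of the same height is a subtree. A rotation by $180^\circ$ maps a tree to a tree and exchanges cups and caps.

We say that $S$ \emph{contains a tree of height $h$} if a subset of $S$ has this order type. We then transfer the left-to-right order, and the terms cup, cap and base, to that subset.

Let $H$ be a set with distinct $x$-coordinates, numbered from left to right. It is a \emph{Horton set} if $|H|\le1$, or if the even-numbered points and the odd-numbered points both form Horton sets and one of these two classes lies high above the other. Here \emph{high above} means that every line through two points of the upper class passes above the whole lower class, and every line through two points of the lower class passes below the whole upper class.

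\section{Results on Cup-Cap Trees}\label{sec:trees}

\subsection{Polygons and Subtrees}

We first locate the configurations needed later.

\begin{lemma}\label{lem:shapes}
Let $T$ be a tree of height $h$.
\begin{itemize}
\item[(a)] If $h\ge2u\ge2$, then $T$ contains a cup $a_0,\dots,a_{2u}$ and a cap $b_0,\dots,b_{2u}$ with $a_0=b_0$ and $a_{2u}=b_{2u}$. Together they form a convex $4u$-gon.
\item[(b)] If $h\ge3$, then $T$ contains a cap triangle and a point inside it that splits it into two cap triangles and one cup triangle. The same holds with cups and caps exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
A cup in $L$ extends by any point of $R$, and a cap in $R$ extends by any point of $L$. By induction, a tree of height $j$ contains a cup and a cap with $j+1$ points each.

For (a), take a cup with $2u$ points in $L$ and a cap with $2u$ points in $R$. Extend the cup by the last point of the cap, and the cap by the first point of the cup.

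For (b), take $a\in L$ and a cup $b,c,d$ in $R$. The triples $abc$, $abd$ and $acd$ are caps. Hence $c$ lies below the line $ab$ and above the line $ad$. It also lies below the line $bd$, because $bcd$ is a cup. So $c$ is inside $abd$ and splits it into $abc$, $acd$ and $bcd$. The second statement follows by rotation.
\end{proof}

Next we prove the Ramsey property of trees. A \emph{pattern} is one of the following four: a point, a pair, a cup triple, a cap triple.

\begin{lemma}\label{lem:ramsey}
For every pattern $\Pi$ and all $h_1,\dots,h_k\ge0$ there is an $H$ with the following property. If the copies of $\Pi$ in a tree of height $H$ are colored with $1,\dots,k$, then for some $i$ there is a subtree of height $h_i$ in which all copies of $\Pi$ have color $i$.
\end{lemma}

\begin{proof}
We treat points first, then pairs, then triples, each time by induction on $\sum h_i$.

For points, $H=\sum h_i$ works. This is clear if the sum is $0$. Otherwise fix $i$ with $h_i\ge1$. By induction, each half contains a subtree of height $h_j$ in some color $j\ne i$, or a subtree of height $h_i-1$ in color $i$. Either we are done at once, or we take the union of the two subtrees in color $i$.

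Now let $\Pi$ be a pair or a triple. If some $h_i$ is $0$, a single point is the required subtree, so assume that all $h_i\ge1$. By induction there is an $m\ge1$ that works for each of the $k$ tuples obtained by lowering one $h_i$ by $1$.

A copy of $\Pi$ that meets both halves consists of a copy of a pattern $\Pi_1$ in $L$ and a copy of a pattern $\Pi_2$ in $R$. Here $(\Pi_1,\Pi_2)$ is (point, point) for pairs, (pair, point) for cups, and (point, pair) for caps. The lemma is already known for $\Pi_1$ and $\Pi_2$.

Choose $M$ so that every $k$-coloring of the copies of $\Pi_1$ in a tree of height $M$ has a monochromatic subtree of height $m$. Let $H$ be large and fix a subtree $L_0\subseteq L$ of height $M$. Give each copy of $\Pi_2$ in $R$ the list of colors that it forms with the copies of $\Pi_1$ in $L_0$. The number of possible lists does not depend on $H$. So $R$ has a subtree $R'$ of height $m$ on which the list is constant. This list colors the copies of $\Pi_1$ in $L_0$, and we take a monochromatic subtree $L'\subseteq L_0$ of height $m$.

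All copies of $\Pi$ in $L'\cup R'$ that meet both halves now have the same color $i$. By the choice of $m$, each of $L'$ and $R'$ contains a subtree of height $h_j$ in some color $j\neq i$, or a subtree of height $h_i-1$ in color $i$. We finish as in the case of points.
\end{proof}

\subsection{Point Sets that Contain Trees}

\begin{lemma}\label{lem:horton}
Any $4^h$ consecutive points of a Horton set contain a tree of height $h$.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. For $h\ge1$, the first half of the given points includes $4^{h-1}$ consecutive points of the lower class. The second half includes $4^{h-1}$ consecutive points of the upper class. By induction these contain trees $L$ and $R$ of height $h-1$. Lines spanned by $L$ pass below $R$, and lines spanned by $R$ pass above $L$. Thus $L\cup R$ is a tree.
\end{proof}

For sets of small spread we prove a stronger statement, which also prescribes the slopes in the tree. All squares below are axis-parallel and half-open.

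\begin{lemma}\label{lem:spread}
For every $h\ge0$ and every nonempty bounded open interval $J$ there is a constant $C=C(h,J)$ with the following property. Let $m\ge0$ be an integer, and let $X$ be a set in a square of side $2^m$ with all distances at least $1$. If
\[
|X|>C\,2^m(m+1)^h,
\]
then some subset of $X$ is a tree of height $h$ in which every segment has slope in $J$.
\end{lemma}

\begin{proof}
We use induction on $h$, with $C(0,J)=0$. Let $h\ge1$, and suppose that $X$ has no such subset. Let $J_1$ and $J_2$ be the lower and upper open halves of $J$. Write $J_2=(s-\eta,s+\eta)$ and $C'=C(h-1,J_1)$. Fix an integer $K\geq2$ with $(2+|s|)/(K-1)<\eta$.

Consider the dyadic subsquares of side $2^j$ for $0\le j\le m$. Call such a square \emph{full} if its points of $X$ include a tree of height $h-1$ with all slopes in $J_1$. By induction, a square of side $2^j$ that is not full holds at most $C'2^j(m+1)^{h-1}$ points of $X$.

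We bound the number of full squares of side $\ell=2^j$. Put $\varphi(x,y)=y-sx$. The values of $\varphi$ at their centers are covered by at most $(2+|s|)2^{m-j}$ intervals of length $\ell$.

Suppose that two centers have $\varphi$-values in the same interval, and $x$-coordinates that differ by more than $K\ell$. For a point $a$ in the left square and a point $b$ in the right square we have
\[
|\varphi(b)-\varphi(a)|\le(2+|s|)\ell
\qquad\text{and}\qquad
x(b)-x(a)\ge(K-1)\ell .
\]
So the slope of $ab$ lies in $J_2$. It is larger than every slope within the trees of the two squares. The union of these two trees is therefore a tree of height $h$ with all slopes in $J$, a contradiction.

Hence the centers belonging to one interval occupy at most $K+1$ columns, with at most two centers in each column. It follows that there are at most $A\,2^{m-j}$ full squares of side $2^j$, where $A=2(K+1)(2+|s|)$.

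Every point of $X$ lies in a full unit square or in a maximal dyadic square that is not full. A square of the second kind is the whole square or a quarter of a full square. A unit square holds at most four points of $X$. Therefore
\begin{align*}
|X|&\le 4A\,2^m+C'2^m(m+1)^{h-1}+\sum_{j=1}^m A\,2^{m-j}\cdot4\cdot C'2^{j-1}(m+1)^{h-1}\\
&\le(4A+C'+2AC')\,2^m(m+1)^h .
\end{align*}
We take $C=4A+C'+2AC'$.
\end{proof}

\section{The Insertion and Pocket Lemmas}\label{sec:lemmas}

In this section $\iota$ always counts points of the whole set $S$, not only points of a tree in $S$.

\subsection{Insertion Lemma}

A tree $T\subseteq S$ is \emph{uniform} if the pair
\[
\bigl(\iota(\sigma)\bmod q,\ \min\{\iota(\sigma),n\}\bigr)
\]
takes one value on all cup triangles $\sigma$ of $T$, and one value on all cap triangles $\sigma$ of $T$.

\begin{lemma}[Insertion Lemma]\label{lem:insertion}
Let $T\subseteq S$ be a uniform tree of height at least $3$.
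\begin{itemize}
\item[(a)] Every triangle spanned by $T$ has at least $n$ points of $S$ in its interior.
\item[(b)] Let $u\ge2$. If $P$ is a $2u$-gon formed by a cup and a cap of $T$ with common endpoints and $u$ edges each, then
\[
\iota(P)\equiv-(u-1)\pmod q .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shapes}(b), some cap triangle has more interior points than another cap triangle. Since $\min\{\iota,n\}$ has the same value on both, that value is $n$. The same argument applies to cup triangles. This proves (a).

Let $\alpha$ and $\beta$ be the residues of $\iota$ on cup triangles and on cap triangles, respectively. Apply Observation~\ref{obs:add} to the split cap triangle of Lemma~\ref{lem:shapes}(b). We obtain $\beta\equiv1+2\beta+\alpha$, that is,
\[
\alpha+\beta\equiv-1\pmod q .
\]
The diagonals from the first common endpoint divide $P$ into $u-1$ cup triangles and $u-1$ cap triangles. Thus $\iota(P)\equiv(u-1)(\alpha+\beta)\equiv-(u-1)$.
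\end{proof}

\subsection{Pocket Lemma}

A \emph{pocket} is a triangle $abc$ spanned by $S$, with a specified base $ac$, that has at least $n$ points of $S$ in its interior. Order these points as $x_1,x_2,\dots$ by increasing angle at $a$, measured from the ray $ac$. For $0\le j\le n$ put
\[
K_j=\Conv\{a,c,x_1,\dots,x_j\},
\]
so that $K_0$ is the base. We call the sets $K_j$ the \emph{pieces} of the pocket. Vertices of a piece other than $a$ and $c$ are \emph{new}.

Let $t$ be the smallest index with $\iota(K_t)>0$, and let $g=\iota(K_t)$. If there is no such index, put $t=n+1$ and $g=0$. The pair $(t,g)$ is the \emph{type} of the pocket.

\begin{lemma}[Pocket Lemma]\label{lem:pocket}
Consider a pocket of type $(t,g)$.
\begin{itemize}
\item[(a)] For $0\le j\le t-1$, the piece $K_j$ has $j$ new vertices and no interior point of $S$.
\item[(b)] If $t\le n$, then $1\le g\le t-1$, and $K_t$ has $t-g$ new vertices and $g$ interior points of $S$.
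\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge1$, the piece $K_j$ lies in the pocket and between the rays $ac$ and $ax_j$. So its points of $S$ are exactly $a,c,x_1,\dots,x_j$, and $ac$ and $ax_j$ are edges of it. Each of $x_1,\dots,x_j$ is either a vertex or an interior point, and $x_j$ is a vertex. Both statements follow.
\end{proof}

Part (b) describes the first piece that has interior points. Part (a) shows that if this piece is large, then large empty pieces are available as well. This trade-off lets us reach every value of $n$.

\section{Divisible Polygons in Point Sets}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $q\ge2$ there is an $h=h(n,q)$ such that every finite planar set in general position that contains a cup-cap tree of height $h$ has an $(n,q)$-gon.
\end{theorem}

\begin{proof}
Color each triangle $\sigma$ of the tree by $\iota(\sigma)\bmod q$, by $\min\{\iota(\sigma),n\}$ and, if $\iota(\sigma)\ge n$, by its type as a pocket. The number of colors depends only on $n$ and $q$. Apply Lemma~\ref{lem:ramsey} to the cup triples and then to the cap triples. For $h$ large enough we obtain a uniform subtree $T$ of height $n$ in which all cup triples have one color and all cap triples have one color.

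By Lemma~\ref{lem:insertion}(a), all triangles of $T$ are pockets. There are at most two types among them, one for cups and one for caps. Let $(t,g)$ be one with the smaller first entry. By Lemma~\ref{lem:pocket}(a), every triangle of $T$ has empty pieces with any number of new vertices from $0$ to $t-1$.

\smallskip
\emph{The construction.}
Let $1\le u\le n/2$, and let $Q$ be the convex $4u$-gon of Lemma~\ref{lem:shapes}(a). Let $P$ be the convex hull of its even-indexed vertices. Then $P$ is a $2u$-gon, or a segment if $u=1$. We have
\[
\iota(P)\equiv-(u-1)\pmod q ,
\]
by Lemma~\ref{lem:insertion}(b) if $u\ge2$, and trivially if $u=1$.

The rest of $Q$ consists of the $u$ cup pockets $a_{2i}a_{2i+1}a_{2i+2}$ and the $u$ cap pockets $b_{2i}b_{2i+1}b_{2i+2}$, for $0\le i<u$. Their bases are the edges of $P$; for $u=1$ both bases equal $P$. Choose one piece in each pocket, and let $P'$ be the union of $P$ and these pieces.

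If $P'$ is not a segment, it is a convex polygon. Indeed, at a new vertex its angle is an angle of a piece. At a vertex of $P$ its angle is contained in the angle of $Q$ at that vertex. So all its angles are smaller than $\pi$. The vertices of $P'$ are the $2u$ vertices of $P$ together with the new vertices of the pieces. By Observation~\ref{obs:add}, $\iota(P')$ is $\iota(P)$ plus the sum of $\iota$ over the pieces.

It remains to choose $u$ and the pieces. There are two cases.

\smallskip
\emph{Case 1: $n\le2t$.}
Take $u=1$. Since $n-2\le2(t-1)$, we can choose two empty pieces with $n-2$ new vertices in total. Then $P'$ is an $n$-hole.

\smallskip
\emph{Case 2: $n\ge2t+1$.}
Now $t\le n$, so $1\le g\le t-1$ by Lemma~\ref{lem:pocket}(b). Write
\[
n-2=k(t+g)+r,\qquad 0\le r<t+g .
\]
As $t+g\le2t-1\le n-2$, we have $k\ge1$ and $r\le2(t-1)$. Put $u=kg+1$. Then $u\ge k+1\ge2$, and $2u\le k(t+g)+2\le n$.

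Either all $u$ cup pockets or all $u$ cap pockets have type $(t,g)$. In $k$ of them choose the piece $K_t$. In two pockets on the opposite side choose empty pieces with $r$ new vertices in total. In all other pockets choose $K_0$. The number of vertices of $P'$ is
\[
2u+k(t-g)+r=2+k(t+g)+r=n ,
\]
and
\[
\iota(P')\equiv-(u-1)+kg\equiv0\pmod q .
\]
So $P'$ is an $(n,q)$-gon.
\end{proof}

With Lemma~\ref{lem:horton} this gives the following two corollaries.

\begin{corollary}\label{cor:horton}
Let $n\ge3$ and $q\ge2$. If a subset of $S$ has the order type of a Horton set with $4^{h(n,q)}$ points, then $S$ has an $(n,q)$-gon.
\end{corollary}

\begin{corollary}\label{cor:bch}
Conjecture~\ref{conj:bch} implies Conjecture~\ref{conj:bdv}.
\end{corollary}

\begin{proof}
An $n$-hole is an $(n,q)$-gon. If a sufficiently large set has no $n$-hole, apply Conjecture~\ref{conj:bch} with $\ell=n$ and $m=4^{h(n,q)}$, and then Corollary~\ref{cor:horton}.
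\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:spread} instead, we obtain Conjecture~\ref{conj:bdv} for all sets whose spread is slightly less than linear.

\begin{theorem}\label{thm:spread}
For all $n\ge3$ and $q\ge2$ there are constants $c$ and $N_0$ such that every set of $N\ge N_0$ points in general position with spread at most $N/\log^{c}N$ has an $(n,q)$-gon.
\end{theorem}

\begin{proof}
Let $h=h(n,q)$ and $c=h+1$, and let $\Delta$ be the spread. Scale the set so that its smallest distance is $1$. It then lies in a square of side $2^m$ with $\Delta<2^m\le2\Delta$. With $C=C(h,(0,1))$ from Lemma~\ref{lem:spread}, we have
\[
C\,2^m(m+1)^h\le\frac{2CN(\log N+2)^h}{\log^{h+1}N}<N
\]
for $N$ large enough. So the set contains a tree of height $h$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We proved that a single order type, depending only on $n$ and $q$, forces a convex $n$-gon whose number of interior points is divisible by $q$. Consequently, a large counterexample to Conjecture~\ref{conj:bdv} can contain neither an $n$-hole nor a tall cup-cap tree. It can have no large Horton subset, and all its large subsets must have nearly linear or larger spread, even after any invertible affine map.

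The bound on the spread in Theorem~\ref{thm:spread} is within a polylogarithmic factor of what trees alone can give. The vertices of a regular $N$-gon have spread $\Theta(N)$, and by Lemma~\ref{lem:shapes}(b) they contain no tree of height $3$. To go further one has to use the absence of holes.

The step we could not prove is the following consequence of Conjecture~\ref{conj:bch}. It involves neither residues nor the interleaving of the two classes of a Horton set.

\begin{conjecture}\label{conj:tree}
For all $h$ and $\ell$, every sufficiently large planar set in general position has an $\ell$-hole or contains a cup-cap tree of height $h$.
\end{conjecture}

By Theorem~\ref{thm:main}, the case $\ell=n$ of Conjecture~\ref{conj:tree} would prove Conjecture~\ref{conj:bdv} for that $n$ and every $q$.

\end{document}
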